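\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\Z{\mathbf{Z}}
\def\C{\mathbf{C}}
\def\F{\mathbf{F}}
\def\N{\mathbf{N}}
\def\SL{\mathrm{SL}}
\def\pf{\noindent\textsc{Proof. }}
\def\qed{\hfill$\Box$\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}{Corollary}[thm]
\newtheorem{rem}{Remark}[thm]

\begin{document}
\title{Bounding $3$-adic slopes with powers of $j$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\N$ be the Newton polygon of Atkin's $U$ operator on $3$-adic
overconvergent cusp forms of weight $0$ and tame level $1$. Smithline proved
that $\N$ lies on or above the parabola $3\binom m2+2m$ and touches it exactly
at the integers $(3^e-1)/2$. We give a short proof. Taking a trace to level
$1$ expresses $U$ through the powers of the $j$-invariant. Suitably
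normalized, $j$ reduces to $(z-z^{-3})^2$ in characteristic $3$. The Frobenius
identity then excludes all other points of contact, and differentiation shows
that the stated ones occur.
\end{abstract}

\section{Overview and preliminaries}

Throughout, the prime is $3$, the tame level is $1$ and the weight is $0$. Let
$v$ be the valuation on $\C_3$ with $v(3)=1$. Atkin's operator $U$ sends
$\sum b_nq^n$ to $\sum b_{3n}q^n$. Write
$$Q_0(t)=\det(1-tU)=\sum_{m\ge0}a_mt^m$$
for its characteristic series on overconvergent cusp forms, and put
$$\hat\N(m)=\frac32m(m-1)+2m,\qquad m_e=\frac{3^e-1}2\quad(e=0,1,2,\ldots).$$

Smithline \cite[Lemma 3.13 and Theorem 4.1]{sm} proves that
\begin{equation}\label{main}
v(a_m)\ge\hat\N(m),\quad\text{with equality exactly when $m$ is some $m_e$.}
\end{equation}
Our purpose is a simpler proof of this theorem. We do not revisit his
comparison of characteristic series in different weights.

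In section 2, we compute $U$ from the powers of a Laurent polynomial with four
terms. The inequality in (\ref{main}) follows, together with a criterion for
equality: a certain $m\times m$ matrix over $\F_3$ must be invertible.

In section 3, we show that this matrix has a zero column unless $m$ is some
$m_e$, and that in the remaining cases its kernel is zero.

\subsection{Earlier work}

Smithline \cite{sm} starts from the modular equation between a uniformizer of
$X_0(3)$ and its image under $q\mapsto q^3$. He derives a recurrence for the
matrix of $U$ and a rational generating function in two variables. He expands
the reduction of that function as an infinite product, finds a functional
equation for it, and analyses recursively the permutations which contribute to
a determinant. A published version of the bound is
\cite[Theorem 4.3]{sm2}, as quoted by Kilford \cite[Theorem 3]{ki}.

We keep two ideas from \cite{sm}: scaling the uniformizer by $3^{3/2}$, and
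using Serre's expansion of $a_m$ to reduce the question to one minor modulo
$\sqrt3$. The modular equation, the recurrence, the generating function and the
analysis of permutations are no longer needed, and no result of \cite{sm} is
assumed. The saving comes from applying $U$ to the polynomials given by the
polar parts of the powers of $j$. The relation between $U$ and the trace to
level $1$ is classical; see Atkin and Lehner \cite{al} and Serre
\cite[\S3]{s2}. Descent by derivatives and $p$th roots is a standard device in
characteristic $p$.

Buzzard and Calegari \cite{bc} find all the $2$-adic slopes in weight $0$ by
factoring the matrix of $U$ with a hypergeometric identity. Loeffler
\cite[\S3]{l} conjectures a similar factorization for the primes $3$ and $5$,
which would give formulae for the slopes predicted by Calegari. We neither use
nor prove that conjecture.

\subsection{The space of overconvergent cusp forms}\label{space}

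Let $q=e^{2\pi i\tau}$ and $d=(\eta(3\tau)/\eta(\tau))^{12}=q+12q^2+\cdots$.
This function is invariant under $\Gamma_0(3)$ and has no zero or pole in the
upper half plane. We use two classical identities,
\begin{equation}\label{classical}
d\Bigl(\frac{-1}{3\tau}\Bigr)=\frac1{3^6\,d(\tau)},\qquad
j=\frac{(1+27d)(1+243d)^3}{d}.
\end{equation}
See Maier \cite[\S3]{m}, whose $t_3$ is $3^6d$.

The only supersingular $j$-invariant in characteristic $3$ is $0$. So an
overconvergent cusp form is a rigid analytic function, vanishing at the cusp,
on a disc $|c/j|\le1$ with $c\in\C_3^\times$ and $v(c)>0$. When $v(c)$ is small,
$U$ is a compact operator on the Banach space of these functions, and $Q_0$ is
its Fredholm determinant. See \cite{k}, and the appendix of \cite{bc} for the
definitions at small level.

For $0<v(c)<3$, Equation (\ref{classical}) writes $c/j$ as an integral power
series in $cd$ which converges on $|cd|\le1$ and reduces to $cd$. Hence $cd$ is
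also a coordinate on the disc, and the powers $(cd)^n$, $n\ge1$, are an
orthonormal basis of the Banach space.

\subsection{Notation for minors and polygons}

Rows and columns are indexed by positive integers. For a matrix $M$ and a finite
set $I$ of indices, $M_I$ is the submatrix with rows and columns in $I$. We
abbreviate $M_{\{1,\ldots,m\}}$ to $M_m$. The empty determinant is $1$.

If $M$ is the matrix of $U$ on the powers of $cd$, then Serre's formula for a
Fredholm determinant \cite[Proposition 7]{s} reads
\begin{equation}\label{serre}
a_m=(-1)^m\sum_{|I|=m}\det M_I .
\end{equation}
Changing $c$ conjugates $M$ by a diagonal matrix and changes no $\det M_I$. So
Equation (\ref{serre}) holds for every $c\ne0$.

The Newton polygon $\N$ is the function whose graph is the lower boundary of
the convex hull of the points $(m,v(a_m))$. Its slopes are the valuations of the
nonzero eigenvalues of $U$.

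\section{Computing $U$ from the powers of $j$}

Fix a square root of $3$ in $\C_3$, and set
$$y=3^{3/2}d,\qquad x=27y,\qquad J=3^{-9/2}(j-756).$$
The identities (\ref{classical}) become
\begin{equation}\label{scaled}
x\Bigl(\frac{-1}{3\tau}\Bigr)=\frac1{y(\tau)},\qquad
J=x^{-1}+10x+4\sqrt3\,x^2+x^3 .
\end{equation}
Define matrices $A$ and $B$ over $\Z[\sqrt3]$ by
$$J^n=\sum_{i\ge1}A_{in}x^{-i}+c_n+\sum_{i\ge1}B_{in}x^i\qquad(n\ge1),$$
where $c_n$ is a constant. Both sums are finite, and $A$ is upper triangular
with ones on the diagonal. Let $D$ be the diagonal matrix with
$D_{ii}=3^{3i-1}$.

\begin{lem}\label{factor}
The matrix $M$ defined by $U(y^n)=\sum_iM_{in}y^i$ is $DBA^{-1}$.
\end{lem}

\pf
Fix $n$, and write $J^n=P(1/x)+c_n+R(x)$, where $P$ and $R$ are polynomials
without constant term. The function $h=P(1/x)$ is invariant under
$\Gamma_0(3)$. Summing over cosets gives the $\SL_2(\Z)$-invariant function
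$$h(\tau)+\sum_{b=0}^2h\Bigl(\frac{-1}{\tau+b}\Bigr)
=h(\tau)+\sum_{b=0}^2P\Bigl(y\Bigl(\frac{\tau+b}3\Bigr)\Bigr)
=P(1/x)+3U(P(y)),$$
by Equation (\ref{scaled}). Subtracting $J^n-c_n$, we see that $3U(P(y))-R(x)$
is invariant under $\SL_2(\Z)$. It is holomorphic on the upper half plane and
vanishes at the cusp, so it is zero. Thus $U(P(y))=\frac13R(27y)$, as an
identity of $q$-expansions over $\Z[\sqrt3]$. This is column $n$ of the equation
$MA=DB$.
\qed

A bar denotes reduction modulo $\sqrt3$, with values in $\F_3$.

\begin{prop}\label{bound}
For all $m\ge0$ we have $v(a_m)\ge\hat\N(m)$, with equality if and only if
$\bar B_m$ is invertible.
\end{prop}

\pf
The matrix $K=BA^{-1}$ has entries in $\Z[\sqrt3]$. By Equation (\ref{serre})
and Lemma \ref{factor},
$$a_m=(-1)^m\sum_{|I|=m}3^{\sum_{i\in I}(3i-1)}\det K_I .$$
The exponent of $3$ is $\hat\N(m)$ for $I=\{1,\ldots,m\}$ and is larger for
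every other $I$. Since $A$ is upper triangular with ones on the diagonal,
$B_m=K_mA_m$ and $\det K_m=\det B_m$.
\qed

\section{The polygon touches the parabola exactly at the $m_e$}

In $\F_3[z,z^{-1}]$, put $w=z-z^{-3}$. Under the substitution $x=z^{-2}$,
$$\bar J=z^2+z^{-2}+z^{-6}=w^2 .$$
Therefore
\begin{equation}\label{entry}
\bar B_{in}\ \text{ is the coefficient of $z^{-2i}$ in $w^{2n}$.}
\end{equation}

\begin{lem}\label{gap}
Let $e\ge0$, and let $T\in\F_3[X]$ have degree less than $3^e$. If none of
$z^{-1},z^{-2},\ldots,z^{-3^e}$ occurs in $T(w)$, then $T$ is constant.
\end{lem}

\pf
Among all counterexamples $(T,e)$, take one with $\deg T$ least. Then $e\ge1$.
Since $dw/dz=1$, the derivative of $T(w)$ with respect to $z$ is $T'(w)$, and
so none of $z^{-1},\ldots,z^{-3^e}$ occurs in $T'(w)$. By minimality, $T'$ is a
constant $\gamma\in\F_3$. Hence $T=\gamma X+S^3$ for some $S\in\F_3[X]$, and
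$$T(w)=\gamma z+\bigl(S(w)-\gamma z^{-1}\bigr)^3 .$$
It follows that none of $z^{-1},\ldots,z^{-3^{e-1}}$ occurs in
$S(w)-\gamma z^{-1}$.

But $z^{-1}$ occurs in no power $w^n$. Indeed, it could only occur for
$n=4l-1$, and then its coefficient is
$\pm\binom{4l-1}{l}=\pm3\binom{4l-1}{l-1}$, which is zero in $\F_3$. So
$\gamma=0$ and $T=S^3$. Now $(S,e-1)$ is a counterexample of smaller degree, a
contradiction.
\qed

\begin{thm}[Smithline]\label{sharp}
For every integer $m\ge0$,
$$v(a_m)\ge\N(m)\ge\hat\N(m).$$
Each of the equalities $v(a_m)=\hat\N(m)$ and $\N(m)=\hat\N(m)$ holds if and
only if $m=m_e$ for some $e\ge0$.
\end{thm}

\pf
By Proposition \ref{bound}, the points $(m,v(a_m))$ lie on or above the graph of
$\hat\N$. This graph is strictly convex, so a segment joining two of the points
lies strictly above it, except perhaps at its ends. Thus $\N\ge\hat\N$, and the
two equalities are equivalent. It remains to decide when $\bar B_m$ is
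invertible.

\medskip\noindent
\textbf{Claim 1.} If $m_e<m<m_{e+1}$, then $\bar B_m$ has a zero column.

Put $r=3^e$. As $m_0=0$ and $m_1=1$, we have $r\ge3$. In characteristic $3$,
$$w^{r+1}=(z^r-z^{-3r})(z-z^{-3})=z^{r+1}-z^{r-3}-z^{-(3r-1)}+z^{-(3r+3)} .$$
Here $r+1=2(m_e+1)$ and $3r-1=2m_{e+1}>2m$. By (\ref{entry}), column $m_e+1$ of
$\bar B_m$ is zero.

\medskip\noindent
\textbf{Claim 2.} If $m=m_e$, then $\bar B_m$ has zero kernel.

Let $(\lambda_1,\ldots,\lambda_m)$ be in the kernel, and put
$T=\sum_{n=1}^m\lambda_nX^{2n}$. By (\ref{entry}), none of
$z^{-2},z^{-4},\ldots,z^{-2m}$ occurs in $T(w)$. No odd power of $z$ occurs
either. Since $2m+1=3^e$, Lemma \ref{gap} shows that $T$ is constant, so every
$\lambda_n$ is zero.
\qed

As in \cite{sm}, the points of contact also bound the polygon from above and
locate the slopes in blocks.

\begin{cor}
If $m_e<m<m_{e+1}$, then
$$\hat\N(m)<\N(m)\le\hat\N(m_e)+(3^{e+1}-1)(m-m_e).$$
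Counted with multiplicity, exactly $3^e$ slopes of $U$ lie in
$[3m_e+2,\,3m_{e+1}-1]$, and their mean is $3^{e+1}-1$.
\end{cor}

\pf
The convex function $\N$ lies on or below its chord over $[m_e,m_{e+1}]$. By
Theorem \ref{sharp}, this is also a chord of $\hat\N$, so its slope is
$\frac32(m_e+m_{e+1})+\frac12=3^{e+1}-1$. Of the $3^e$ slopes of $\N$ over this
interval, the first is at least $\hat\N(m_e+1)-\hat\N(m_e)=3m_e+2$, and the last
is at most $\hat\N(m_{e+1})-\hat\N(m_{e+1}-1)=3m_{e+1}-1$. These ranges are
disjoint for different $e$.
\qed

\end{document}
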